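\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,dsfont,enumitem}

\newcommand{\ind}{\mathds{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Sh}{\mathrm{Sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Logarithmic restriction formulas]{Necessary and sufficient conditions for logarithmic restriction formulas along arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

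\begin{abstract}
Let $D$ be a reduced divisor in a complex manifold $M$, with complement $U$, and let $\gamma$ be a constructible function. For free $D$, Liao and Zhang expressed the characteristic cycle and the Chern-Schwartz-MacPherson class of $\gamma\cdot\ind_U$ in logarithmic terms, under a condition called log transversality. We remove the freeness assumption and prove the converse. For effective $\gamma$, the cycle formula holds if and only if $\gamma$ is log transverse to $D$. On a compact K\"ahler manifold the same is true of the Chern class formula. In particular a free divisor in such a manifold satisfies $c_*(\ind_U)=c(TM(-\log D))\cap[M]$ if and only if it is of linear Jacobian type. We also characterise log transversality by two conditions on limits of tangent spaces, and show that it holds locally for all $\gamma$ exactly when $D$ is normal crossing in codimension one.
\end{abstract}

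\maketitle

\section{Introduction}

Fix a connected complex manifold $M$ of dimension $n$, a reduced divisor $D\subset M$, and its complement $U$. For a constructible function $\gamma$ one would like to read off the invariants of $\gamma\cdot\ind_U$ from the logarithmic forms along $D$. The model is Aluffi's identity \cite{Al99}
\begin{equation}\label{aluffi}
c_*(\ind_U)=c(TM(-\log D))\cap[M]
\end{equation}
for simple normal crossing divisors. Aluffi extended it to free hypersurface arrangements \cite{Al12}, and Liao to free divisors of linear Jacobian type \cite{Li18}. On a compact surface it holds only if the Milnor and Tjurina numbers of the singularities of $D$ agree \cite{Li12}.

To pass from $\ind_M$ to general functions, write
\begin{equation}\label{gamma}
\gamma=\sum_\alpha n_\alpha\Eu^\vee_{Z_\alpha}+\gamma',
\end{equation}
where the $Z_\alpha\not\subset D$ are distinct irreducible subvarieties, $n_\alpha\neq0$, and $\gamma'$ is supported on $D$. We call $\gamma$ \emph{effective} if all $n_\alpha>0$. Examples are $(-1)^n\ind_M$ and the functions attached to perverse sheaves. Suppose that $D$ is free. Let $j\colon T^*M\to T^*M(\log D)$ be the natural map, and let $\Lambda_\alpha^{\log}$ be the closure of $j(T^*_{Z_\alpha}M)$. Put $\CC^{\log}(\gamma)=\sum n_\alpha j^*[\Lambda^{\log}_\alpha]$. Let $c^{\log}(\gamma)$ be obtained from $\sum n_\alpha[\Lambda_\alpha^{\log}]$ in the way that $c_*$ is obtained from the characteristic cycle. The \emph{logarithmic restriction formulas} are
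\begin{align}
\CC(\gamma\cdot\ind_U)&=\CC^{\log}(\gamma),\label{cycle}\\
c_*(\gamma\cdot\ind_U)&=c^{\log}(\gamma).\label{chern}
\end{align}
The first is an equality of cycles, with intersection multiplicities. It includes the assertion that the pullbacks have dimension $n$.

Maxim, Rodriguez, Wang and Wu \cite{MRWW} proved both formulas for simple normal crossing divisors, building on \cite{Gi,WZ}. Liao and Zhang showed that they can fail for free divisors, introduced (weak) log transversality, and proved the following.

\begin{theorem}[{\cite[Theorem 1.5 and \S4]{LZ}}]\label{thm:LZ}
Let $D$ be free. Log transversality of $\gamma$ implies \eqref{cycle} and \eqref{chern}, and weak log transversality implies \eqref{chern} in dimension $0$. If $D$ is normal crossing, every $\gamma$ is log transverse. If $D$ is strongly Euler homogeneous and its logarithmic stratification is non-characteristic for $\gamma$, then $\gamma$ is weakly log transverse, and it is log transverse if $D$ is also holonomic.
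\end{theorem}

These sufficient conditions are a partial answer to their question.

\begin{question}[{\cite[Question 1.4]{LZ}}]
For which pairs $(D,\gamma)$ is \eqref{cycle} true?
\end{question}

We answer it for all effective $\gamma$, without assuming that $D$ is free. Let $Z\not\subset D$ be irreducible of dimension $d$. On a suitable resolution $\nu\colon Y\to Z$, the pullbacks of Saito's logarithmic $1$-forms generate a vector bundle $Q$ of rank $d$. We set
\[
c^{\log}(\Eu^\vee_Z)=(-1)^d\,\nu_*\big(c(Q^\vee)\cap[Y]\big).
\]
In \S\ref{sec:nash} we also define $\CC^{\log}$ and log transversality in terms of $Q$. For free $D$ these notions are those of \cite{LZ}.

For $y\in Y$ over a point $p\in D$, the space $\T_y=Q_y^\vee$ is a logarithmic limit of tangent spaces of $Z$. Let $f$ be a local equation of $D$. Pairing with holomorphic forms and with $df/f$ gives linear maps $\rho_y\colon\T_y\to T_pM$ and $\epsilon_y\colon\T_y\to\C$. Fix any Whitney stratification of $Z$ in which $Z\cap D$ is a union of strata, and consider two conditions, for all such $y$:
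\begin{enumerate}
\item[(E)] some $v\in\T_y$ has $\rho_y(v)=0$ and $\epsilon_y(v)\ne0$;
\item[(A)] $\rho_y(\T_y)\supset T_pS$, where $S$ is the stratum through $p$.
\end{enumerate}
They are the analogues of strong Euler homogeneity and of Whitney's condition (a).

\begin{theorem}\label{thm:main}
Let $D$ be any reduced divisor and let $\gamma$ be effective. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\gamma$ is log transverse to $D$.
\item Every $Z_\alpha$ satisfies \textup{(E)} and \textup{(A)}.
\item The cycle formula \eqref{cycle} holds.
\end{enumerate}
If $M$ is compact K\"ahler, they are also equivalent to
\begin{enumerate}[label=(\alph*),resume]
\item The Chern class formula \eqref{chern} holds.
\end{enumerate}
More precisely, for any $M$, let $W$ be the locus where log transversality fails, and suppose that it is nonempty, of dimension $w$. Then $c^{\log}(\gamma)-c_*(\gamma\cdot\ind_U)$ comes from the homology of $W$. Its component of dimension $w$ is $(-1)^w\sum_i m_i[W_i]$, where $W_i$ runs over the $w$-dimensional components of $W$ and every $m_i$ is a positive integer.
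\end{theorem}

The implications from (a) to (c) and (d) hold for all $\gamma$ and $M$. For the converse, neither effectivity nor the K\"ahler hypothesis can be dropped (Example~\ref{ex:sharp}). Taking $Z=M$ determines the exact range of Aluffi's identity.

\begin{corollary}\label{cor:main}
A free divisor in a compact K\"ahler manifold satisfies \eqref{aluffi} if and only if it is of linear Jacobian type, that is, holonomic and strongly Euler homogeneous.
\end{corollary}

Conditions (E) and (A) also extend the cases listed in Theorem~\ref{thm:LZ} to divisors that are not free.

\begin{theorem}\label{thm:cases}
Let $D$ be any reduced divisor.
\begin{enumerate}[label=(\roman*)]
\item If $D$ is strongly Euler homogeneous and its logarithmic stratification is non-characteristic for $\gamma$, then $\gamma$ is weakly log transverse and \eqref{chern} holds in dimension $0$. If $D$ is also holonomic, $\gamma$ is log transverse.
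\item All constructible functions on all open subsets of $M$ are log transverse if and only if $D$ is normal crossing in codimension one.
\item If $Q$ is formed using only the logarithmic forms with weakly holomorphic residue, then \eqref{cycle} and \eqref{chern} hold for every $\gamma$.
\end{enumerate}
\end{theorem}

The sheaf in (iii) is the largest one with this property (Theorem~\ref{thm:all}). By (i), the identity $c_*(\ind_U)=\nu_*(c(Q^\vee)\cap[Y])$ holds for every hyperplane arrangement. With the ordinary Chern class of the logarithmic sheaf one needs correction terms \cite{DS}.

The closest earlier converse that we know of is the surface case, in \cite{Li12} and, for cycles, in \cite{LZ2}. The latter paper also studies $\gamma=\ind_M$ for non-free divisors, by a different construction based on logarithmic vector fields. The logarithmic Nash blow-up for free $D$ appears in \cite[\S3]{LZ}, and Chern-Mather classes of coherent sheaves go back to Schwartz \cite{Sc}. Our proof that $m_i>0$ adapts the positivity behind the refined B\'ezout theorem \cite[Ch.~12]{Fu} and the Buchsbaum-Rim multiplicity \cite{BR}.

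After the preliminaries in \S\ref{sec:pre} and the definitions in \S\ref{sec:nash}, we measure the failure of the two formulas in \S\ref{sec:defect}. The geometric criteria are proved in \S\ref{sec:tests}. In \S\ref{sec:free} we return to free divisors. There we compute $m_i$ as a length, and give a criterion for the double restriction formula of \cite{LZ}. As a by-product we also obtain the normal crossing conjecture stated in that paper.

\section{Preliminaries}\label{sec:pre}

\subsection{Chern classes}
Homology means integral Borel-Moore homology, and dimensions are complex. As in \cite[\S2.1]{LZ}, $\Eu^\vee_Z=(-1)^{\dim Z}\Eu_Z$ and $\CC(\Eu_Z^\vee)=[T^*_ZM]$. For a homology class $a$, the class $\breve a$ is obtained by multiplying the component of dimension $i$ by $(-1)^i$. Projective bundles parametrise lines, and $h=c_1(\OO(1))$. If $q\colon\PP(T^*M\oplus1)\to M$ is the projection, MacPherson's class satisfies
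\begin{equation}\label{mac}
\breve c_*(\gamma)=c(T^*M)\cap q_*\Big(\sum_{i\ge0}h^i\cap[\PP(\CC(\gamma)\oplus1)]\Big).
\end{equation}
The function $\Eu_Z$ is constant on the connected strata of any Whitney stratification of $Z$. If a function is constant on the strata of a Whitney stratification, its characteristic cycle lies in the union of their conormal bundles.

A section $\sigma$ of a vector bundle has a localised Euler class $e(\sigma)$, which refines the top Chern class. Cap product with it takes values in the homology of the zero set. These operations commute with each other, with open restriction and with proper pushforward. If $\sigma$ cuts a variety in the expected dimension, the result is a cycle in which every component of the intersection has positive multiplicity \cite[\S\S7.1, 14.1, 19.2]{Fu}.

\subsection{Logarithmic forms}
We follow \cite{Sa}. The sheaves $\Omega^1_M(\log D)$ and $\Der_M(-\log D)$ are reflexive and dual to each other, and $D$ is \emph{free} if they are locally free. The values of the logarithmic vector fields are the tangent spaces of the \emph{logarithmic strata}. The divisor is \emph{holonomic} if these strata form a locally finite family. It is \emph{strongly Euler homogeneous} if at each $p\in D$ we have $\chi f=f$ for some local equation $f$ and some vector field $\chi$ vanishing at $p$. The logarithmic stratification is \emph{non-characteristic} for $\gamma$ if, for all $\alpha$ and all logarithmic strata $S\subset D$, the set $T^*_{Z_\alpha}M\cap T^*_SM$ lies in the zero section.

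The residue of a logarithmic $1$-form is a meromorphic function on $D$. It is \emph{weakly holomorphic} if it is locally bounded on $D$. We write $\widetilde\Omega^1_M(\log D)$ for the sheaf of forms with such a residue.

\begin{theorem}[Saito \cite{Sa}, Granger-Schulze \cite{GS}]\label{thm:GS}
We have $\widetilde\Omega^1_M(\log D)=\Omega^1_M(\log D)$ if and only if $D$ is normal crossing in codimension one, that is, outside an analytic subset of codimension at least $2$ in $D$.
\end{theorem}

\subsection{The sharp construction}
Consider the pairs $(\eta,s)\in\Omega^1_M(*D)\oplus\OO_M$ for which $\xi=\eta+s\,df/f$ is holomorphic. This condition does not depend on $f$, and the pairs are the sections of a vector bundle $P$ of rank $n+1$. A choice of $f$ identifies $P$ locally with $T^*M\times\C$, with coordinates $(\xi,s)$. The linear function $s$ is global and its kernel is $T^*M$, so $c(P)=c(T^*M)$. We put
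\[
j'(\xi,s)=\xi-s\,df/f .
\]
These are the twisted bundle of principal parts and the map $j'$ of \cite[\S3]{LZ}.

For irreducible $Z\not\subset D$, let $\Lambda^\sharp\subset P$ be the closure of the set of $(\xi,s)$, over points $x\in Z_{\rm reg}\setminus D$, such that $j'(\xi,s)$ vanishes on $T_xZ$. It is an irreducible analytic cone of dimension $n+1$.

\begin{theorem}[{Ginzburg \cite[Theorem 3.2]{Gi}; see \cite[Proposition 3.13]{LZ}}]\label{thm:Gi}
The divisor of $s$ on $\Lambda^\sharp$ is $\CC(\Eu_Z^\vee\cdot\ind_U)$.
\end{theorem}

We also have
\begin{equation}\label{szero}
\Lambda^\sharp|_D\subset T^*M.
\end{equation}
Indeed, approach a point of $\Lambda^\sharp|_D$ by an arc $(\phi(t),\xi(t),s(t))$ in $\Lambda^\sharp$ which lies over $Z_{\rm reg}\setminus D$ for $t\ne0$. Then $s\cdot(f\circ\phi)'/(f\circ\phi)=\langle\xi,\phi'\rangle$ is holomorphic, so $s(0)=0$.

\section{Logarithmic Nash transforms}\label{sec:nash}

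It is useful to let the sheaf of forms vary.

\begin{definition}
A \emph{lattice} is a coherent subsheaf $\F\subset\Omega^1_M(*D)$ that contains $\Omega^1_M$ and, locally, $df/f$.
\end{definition}

We fix a lattice $\F$. In the Introduction $\F=\Omega^1_M(\log D)$, except in Theorem~\ref{thm:cases}(iii).

Let $Z\not\subset D$ be irreducible of dimension $d$. On a resolution of $Z$, the pullbacks of the sections of $\F$ generate a torsion-free coherent sheaf of meromorphic $1$-forms, of rank $d$. By Rossi \cite{Ro} and Hironaka, there is a resolution $\nu\colon Y\to Z$ on which this sheaf is locally free. We denote the corresponding bundle by $Q$. On any higher resolution the bundle is the pullback of $Q$, so the definitions below do not depend on $Y$. Let $Z^\circ\subset Z_{\rm reg}\setminus D$ be a dense open set over which $\nu$ is an isomorphism.

The map $j'$ induces a bundle map $\psi\colon\nu^*P\to Q$. We also regard it as a section of $Q$ on the total space of $\nu^*P$. Let $\mu\colon\nu^*P\to P$ be the natural proper map, and put
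\[
X=\mu(\ker\psi)\subset P,\qquad a=\mu_*\big(e(\psi)\cap[\nu^*P]\big)\in H_{2n+2}(X).
\]

\begin{lemma}\label{lem:dim}
The cone $\Lambda^\sharp$ is an irreducible component of $X$, and the other components lie over $D$. Every component has dimension at least $n+1$. If $\dim X=n+1$, then $a$ is a cycle in which $\Lambda^\sharp$ has coefficient $1$ and every other component has a positive coefficient.
\end{lemma}

\begin{proof}
Over $U$ the map $\psi$ is surjective. So its kernel is a vector bundle there, in which the part over $Z^\circ$ is dense. This gives the first assertion and the coefficient $1$.

Over a small open set choose generators $\omega_1,\dots,\omega_m$ of $\F$. The map
\[
\tilde\psi\colon\nu^*P\oplus\C^m\to Q,\qquad (v,u)\mapsto\psi(v)+\sum u_l\omega_l,
\]
is surjective. Its kernel $\mathcal K$ is a manifold of dimension $n+1+m$. It maps properly and bimeromorphically onto an analytic set $\Gamma\subset P\times\C^m$, and $X=\Gamma\cap\{u=0\}$. This proves the dimension bound. Computing the product $e(u)e(\tilde\psi)$ in both orders gives
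\[
e(u)\cap[\mathcal K]=e(\psi)\cap[\nu^*P].
\]
Hence $a=e(u)\cap[\Gamma]$ locally. If $\dim X=n+1$, this is a proper intersection, and its multiplicities are positive.
\end{proof}

\begin{definition}\label{def:LT}
We call the components of $X$ other than $\Lambda^\sharp$ \emph{extra}. We say that $Z$ is \emph{log transverse} if there are no extra components, and \emph{weakly log transverse} if they all lie in $T^*M$. Their union projects onto a subset $W(Z)\subset Z\cap D$, which is closed and analytic because they are cones. We set
\[
\CC^{\log}(\Eu_Z^\vee)=e(s)\cap a\in H_{2n}(X\cap T^*M),\qquad
\breve c^{\log}(\Eu_Z^\vee)=\nu_*\big(c(Q)\cap[Y]\big).
\]
For $\gamma$ as in \eqref{gamma} we extend both linearly, ignoring $\gamma'$, and put $W=\bigcup W(Z_\alpha)$. We call $\gamma$ (weakly) log transverse if every $Z_\alpha$ is.
\end{definition}

By Lemma~\ref{lem:dim} and \eqref{szero},
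\begin{equation}\label{tests}
\begin{aligned}
Z\text{ is log transverse}&\iff\dim X|_D\le n,\\
Z\text{ is weakly log transverse}&\iff X|_D\subset T^*M.
\end{aligned}
\end{equation}

\begin{proposition}
If $D$ is free and $\F=\Omega^1_M(\log D)$, these notions agree with those of \cite{LZ}.
\end{proposition}

\begin{proof}
Let $E=T^*M(\log D)$ and $K=\ker(\nu^*E\to Q)$. The bundle $K$ maps properly and bimeromorphically onto $\Lambda^{\log}$. Since $\psi$ is $j'$ followed by $\nu^*E\to Q$, we get $X=j'^{-1}(\Lambda^{\log})$. This is the set used in \cite[Definition 4.1]{LZ}.

Next, $K$ is the transverse zero set of the tautological section of $Q$ on $\nu^*E$. Gysin maps commute with proper pushforward, so $a=j'^*[\Lambda^{\log}]$ and $e(s)\cap a=j^*[\Lambda^{\log}]$. Finally, \eqref{mac} applied to $\Lambda^{\log}\subset E$ gives
\[
\nu_*\big(c(\nu^*E)c(K)^{-1}\cap[Y]\big)=\nu_*\big(c(Q)\cap[Y]\big).\qedhere
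\]
\end{proof}

\section{The Defect of the Restriction Formulas}\label{sec:defect}

We begin with cycles.

\begin{theorem}\label{thm:cycle}
If $\gamma$ is log transverse, \eqref{cycle} holds. For effective $\gamma$ the converse is true.
\end{theorem}

\begin{proof}
If $Z$ is log transverse then $a=[\Lambda^\sharp]$, and Theorem~\ref{thm:Gi} applies.

Conversely, assume \eqref{cycle}. Then $X\cap\{s=0\}$ has dimension $n$ for each $Z_\alpha$. An extra component is a cone, so it meets $\{s=0\}$. By Lemma~\ref{lem:dim} it therefore has dimension exactly $n+1$, and $s$ cuts out a nonzero effective divisor on it. By the same lemma and Theorem~\ref{thm:Gi}, $\CC^{\log}(\gamma)-\CC(\gamma\cdot\ind_U)$ is the sum of these divisors with positive coefficients. Since it vanishes, there are no extra components.
\end{proof}

For Chern classes we must allow extra components of excess dimension. Let $\pi\colon\PP(P)\to M$ be the projection. For a class $b$ on a closed analytic subset $A\subset\PP(P)$, its shadow in the sense of \cite{Al04} is
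\[
\Sh(b)=c(P)\cap\pi_*\Big(\sum_{i\ge0}h^i\cap b\Big)\in H_*(\pi(A)).
\]
The map $\psi$ defines a section $\sigma$ of $Q(1)$ on $\PP(\nu^*P)$. Put
\[
b_Z=\mu_*\big(e(\sigma)\cap[\PP(\nu^*P)]\big)\in H_{2n}(\PP X).
\]

\begin{lemma}\label{lem:shadow}
In $H_*(M)$ we have $\Sh(b_Z)=\breve c^{\log}(\Eu_Z^\vee)$ and $\Sh[\PP\Lambda^\sharp]=\breve c_*(\Eu_Z^\vee\cdot\ind_U)$.
\end{lemma}

\begin{proof}
We have $c_d(Q(1))=\sum_{k=0}^d c_{d-k}(Q)h^k$. For $k\le n$, the pushforward of $\sum_i h^{i+k}\cap[\PP(\nu^*P)]$ to $Y$ is $c(\nu^*P)^{-1}\cap[Y]$. This proves the first formula.

For the second, put $\Xi=\CC(\Eu_Z^\vee\cdot\ind_U)$ and compare with \eqref{mac}. The function $s$ is a section of $\OO(1)$, so $h\cap[\PP\Lambda^\sharp]=[\PP\Xi]$ by Theorem~\ref{thm:Gi}. Also $h\cap[\PP(\Xi\oplus1)]=[\PP\Xi]$. Thus the terms with $i\ge1$ agree. Both pushforwards with $i=0$ are $[M]$ if $Z=M$, and zero otherwise.
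\end{proof}

\begin{theorem}\label{thm:defect}
Let $W=W(Z)$. The class $\breve c^{\log}(\Eu_Z^\vee)-\breve c_*(\Eu_Z^\vee\cdot\ind_U)$ is the image of a class $\Delta\in H_*(W)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $Z$ is weakly log transverse, the component of $\Delta$ of dimension $0$ vanishes.
\item If $W\neq\emptyset$ and $w=\dim W$, the component of dimension $w$ is $\sum m_i[W_i]$, where $m_i>0$ for every $w$-dimensional component $W_i$ of $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: localisation.} Over $M\setminus W$ we have $\PP X=\PP\Lambda^\sharp$, which is irreducible of dimension $n$. There $b_Z$ is the fundamental class, because $\sigma$ is transverse over $Z^\circ$. The long exact sequence in Borel-Moore homology gives
\[
b_Z=[\PP\Lambda^\sharp]+r,\qquad r\in H_{2n}(\PP X|_W).
\]
Put $\Delta=\Sh(r)$. By Lemma~\ref{lem:shadow} it maps to the stated difference.

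The component of dimension $0$ is $\pi_*\big(c_n(\pi^*P/\OO(-1))\cap r\big)$. If $Z$ is weakly log transverse, $r$ lives on $\PP(T^*M)$. There the rank $n$ bundle $\pi^*P/\OO(-1)$ has the trivial quotient given by $s$, so its top Chern class vanishes. This proves (i).

Since $W$ has no homology above dimension $w$, the component of $\Delta$ of dimension $w$ is
\[
\pi_*(h^{n-w}\cap r)=\sum m_i[W_i].
\]
We fix $i$ and show that $m_i>0$.

\smallskip
\emph{Step 2: $m_i$ is an Euler number.} Let $p$ be a general point of $W_i$. The part of $\PP\Lambda^\sharp$ over $W_i$ has dimension at most $n-1$, so its fibre over $p$ has dimension less than $n-w$. Hence a general $w$-plane $H=\PP(\hat H)$ in $\PP(P_p)\cong\mathbb P^n$ misses that fibre. On the other hand, some extra component projects onto $W_i$. By Lemma~\ref{lem:dim} its projectivised fibre over $p$ has dimension at least $n-w$, so it meets $H$.

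Choose a coordinate ball $\Omega$ around $p$ and a trivialisation of $P$ on it, such that:
\begin{itemize}
\item $\Omega\times H$ is disjoint from $\PP\Lambda^\sharp$;
\item $W\cap\Omega$ is a coordinate $w$-plane, with coordinate projection $\tau\colon\Omega\to\C^w$ and $\tau(p)=0$;
\item $\F|_\Omega$ is generated by sections $\omega_1,\dots,\omega_m$.
\end{itemize}
The equations of $H$ form a section $\ell$ of $\OO(1)^{\oplus(n-w)}$, and $e(\ell)$ refines $h^{n-w}$. The set $\PP X\cap(\Omega\times H)$ lies over $W$. On this set $e(\ell)\cap r=e(\ell)\cap b_Z$, because $\ell$ has no zero on $\PP\Lambda^\sharp$. Thus $m_i[W\cap\Omega]$ is the pushforward of $e(\sigma)\cap[\nu^{-1}(\Omega)\times H]$.

Now cap with $e(\tau)$. We find that $m_i$ is the localised Euler number of the section $(\sigma,\tau)$ of $Q(1)\oplus\C^w$ on $\nu^{-1}(\Omega)\times H$. The rank of the bundle and the dimension of the base are both $d+w$. The zero set lies in $\nu^{-1}(p)\times H$, so it is compact, and we have seen that it is nonempty.

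\smallskip
\emph{Step 3: positivity.} Let $\Omega'\Subset\Omega$ be a smaller ball around $p$, and put $G=\nu^{-1}(\Omega')\times H$. For $(u,c)\in\mathrm{Hom}(\hat H,\C^m)\times\C^w$ consider the section $(\sigma_u,\tau-c)$, where $\sigma_u$ comes from the linear maps
\[
\psi_{y,u}\colon\hat H\to Q_y,\qquad v\mapsto\psi_y(v)+\sum_l u_l(v)\,\omega_l .
\]
Let $\mathbb B$ be a ball around the origin of the parameter space, so small that none of these sections vanishes on the boundary of $G$. Let $I\subset G\times\mathbb B$ be their universal zero set. Then $I$ is nonempty and proper over $\mathbb B$.

The perturbations generate $Q(1)\oplus\C^w$ at every point. So $I$ is open in an affine bundle over $G$, and is a manifold of dimension $\dim\mathbb B$. At a regular value of $I\to\mathbb B$ the section is transverse, and it has exactly $m_i$ zeros. By Sard's theorem, it suffices to show that the image of $I$ contains a nonempty open set.

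The projection $I\to G$ is open, so its image contains a point $z=(y,[v])$ with $\nu(y)\in Z^\circ$. As $(u,c)$ runs through the fibre of $I$ over $z$, the map $\psi_{y,u}$ runs through a nonempty open set of linear maps that kill $v$. Since $\dim\hat H/\C v=w\le d$, we can choose $(u,c)$ so that $\ker\psi_{y,u}=\C v$. Then $z$ is the only zero of $(\sigma_u,\tau-c)$ over $\nu(y)$.

The whole zero set of this section in $G$ is compact and analytic. Its image in the ball $\Omega'$ is therefore finite, and $z$ is an isolated zero. A holomorphic map between manifolds of equal dimension is open at an isolated point of a fibre. So the image of $I$ contains an open set, and $m_i>0$.
\end{proof}

\section{Geometric Criteria for Log Transversality}\label{sec:tests}

\subsection{Limits of tangent spaces}
For any lattice, define $\T_y$, $\rho_y$, $\epsilon_y$ and conditions (E), (A) as in the Introduction. If $D$ is free and $\F=\Omega^1_M(\log D)$, the $\T_y$ are the limits of the spaces $T_xZ$ in the Grassmann bundle of $TM(-\log D)$.

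\begin{theorem}\label{thm:EA}
The variety $Z$ is weakly log transverse if and only if \textup{(E)} holds. It is log transverse if and only if \textup{(E)} and \textup{(A)} hold. In particular, the validity of \textup{(E)} and \textup{(A)} together does not depend on the Whitney stratification.
\end{theorem}

\begin{proof}
The transpose of $\psi_y$ is $(\rho_y,-\epsilon_y)\colon\T_y\to T_pM\oplus\C$, and $X_p$ is the union of the spaces $\ker\psi_y$ with $\nu(y)=p$. So (E) says that $X|_D\subset T^*M$. This gives the first assertion, by \eqref{tests}.

Similarly, (E) and (A) together say that the image of the transpose contains $T_pS\oplus\C$. This means that
\begin{equation}\label{conormal}
X|_D\subset\bigcup_S T^*_SM .
\end{equation}
If \eqref{conormal} holds, then $\dim X|_D\le n$ and $Z$ is log transverse. Conversely, let $Z$ be log transverse. By \eqref{szero} and Theorem~\ref{thm:Gi}, $X|_D$ lies in the support of $\CC(\Eu_Z^\vee\cdot\ind_U)$. The function $\Eu_Z^\vee\cdot\ind_U$ is constant on the strata, so \eqref{conormal} holds.
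\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:cycle} and~\ref{thm:EA} give the equivalence of (a), (b) and (c). Multiply the classes of Theorem~\ref{thm:defect} by the $n_\alpha$ and add. This gives the description of $c^{\log}(\gamma)-c_*(\gamma\cdot\ind_U)$, and shows that (a) implies (d). On a compact K\"ahler manifold, a nonzero effective $w$-cycle has positive integral against the $w$-th power of the K\"ahler form. So (d) forces $W=\emptyset$.
\end{proof}

The proof applies to every lattice, and we use Theorem~\ref{thm:main} in that generality.

\begin{proposition}\label{prop:nonchar}
Suppose that $\F\subset\Omega^1_M(\log D)$, that $D$ is strongly Euler homogeneous, and that the logarithmic stratification is non-characteristic for $\Eu_Z^\vee$. Then $Z$ is weakly log transverse. If $D$ is holonomic, $Z$ is log transverse.
\end{proposition}

\begin{proof}
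Let $y$ lie over $p\in D$, and let $\Sigma$ be the logarithmic stratum through $p$. Choose $y_k\to y$, with $x_k=\nu(y_k)$ general in $Z^\circ$, such that $T_{x_k}Z$ converges to a subspace $T\subset T_pM$. Since $T^\perp\subset T^*_ZM$, the hypothesis gives $T+T_p\Sigma=T_pM$. So there are logarithmic fields $\delta_1,\dots,\delta_{n-d}$ whose values at $p$ span a complement of $T$.

Let $\delta$ be a logarithmic field with $\delta(p)\in T$. There are constants $c_{k,l}\to0$ such that $\delta+\sum_lc_{k,l}\delta_l$ is tangent to $Z$ at $x_k$. Pair these vectors with generators $\omega_1,\dots,\omega_m$ of $\F$. This gives linear forms on $\C^m$ which kill the kernel of $\C^m\to Q_{y_k}$. They converge, because each $\langle\omega_l,\delta\rangle$ and $\langle\omega_l,\delta_{l'}\rangle$ is holomorphic. The kernels form a subbundle, so the limit factors through $Q_y$. We obtain $v\in\T_y$ with
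\[
\rho_y(v)=\delta(p),\qquad \epsilon_y(v)=(\delta f/f)(p).
\]

Taking for $\delta$ a strong Euler field gives (E). Letting $\delta$ vary gives $\rho_y(\T_y)\supset T\cap T_p\Sigma$.

If $D$ is holonomic, the logarithmic strata are the connected components of the loci where the logarithmic fields have constant rank \cite[\S3]{Sa}. These loci are differences of analytic sets. So we can take each Whitney stratum $S$ of $Z$ inside a logarithmic stratum. Then $T_pS\subset T\cap T_p\Sigma$ by Whitney's condition (a), and (A) holds.
\end{proof}

\subsection{Arcs}
In the rest of this section, an \emph{arc} is a holomorphic germ $\phi\colon(\C,0)\to M$ with $\phi(t)\in U$ for $t\ne0$. A form $\omega$ \emph{passes} $\phi$ if $\phi^*\omega$ has at most a simple pole. This property is unchanged by a substitution $t\mapsto t^e$.

\begin{lemma}\label{lem:nc}
Let $B$ be a normal crossing divisor in a manifold, and let $B'\supset B$ be a nowhere dense analytic set. A $1$-form with poles along $B$ is logarithmic if it passes every arc that avoids $B'$ for $t\neq0$.
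\end{lemma}

\begin{proof}
It suffices to work near a general point of $B$. There $B'=B=\{x=0\}$ in coordinates $(x,u)$. Write the form as $g_0\,dx/x+\sum g_k\,du_k$. The arcs $(t,u^0)$ show that $g_0$ is holomorphic. If $g_k$ had a pole, then for general $u^0$ the pullback along $(t^2,u^0+te_k)$ would have a pole of order at least $2$.
\end{proof}

The curve test of \cite[Lemma 5.14]{LZ} yields weak log transversality for free divisors. In fact it yields log transversality, for any divisor.

\begin{proposition}\label{prop:curve}
If all local sections of $\F$ pass all arcs in $Z$, then $Z$ is log transverse. Conversely, if $Z$ is a weakly log transverse curve, all local sections of $\F$ pass all arcs in $Z$.
\end{proposition}

\begin{proof}
The question is local on $M$. Choose $Y$ so that $B=\nu^{-1}(D)$ has simple normal crossings. By Lemma~\ref{lem:nc} the sections of $Q$ are logarithmic along $B$, which gives a bundle map $Q\to T^*Y(\log B)$.

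Let $y\in B$ and $(\xi,s)\in\ker\psi_y$. Taking the residue along a component of $B$ through $y$ gives $s=0$. It follows that $\nu^*\xi$ vanishes on the tangent space of the stratum of $B$ through $y$. Subdivide the strata of $B$ into countably many manifolds on which $\nu$ has constant rank. Then $X|_D$ lies in countably many conormal bundles of locally closed submanifolds of $M$. Hence $\dim X|_D\le n$, and \eqref{tests} applies.

If $Z$ is a curve, $Y$ is its normalisation. Near $y\in B$ the bundle $Q$ is generated by $t^{-k}dt$, where $k\ge1$ is the largest pole order of a pulled back section of $\F$. So $\T_y$ is spanned by $t^k\partial_t$. We have $\rho_y=0$, and $\epsilon_y\neq0$ exactly when $k=1$.
\end{proof}

For the next lemma compare \cite[(2.8)]{Sa} and \cite[Appendix A]{dBP}. Its proof uses a classical trace construction. Log resolutions are taken to be isomorphisms over $U$.

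\begin{lemma}\label{lem:res}
For a local section $\omega$ of $\Omega^1_M(*D)$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\omega$ passes all arcs.
\item $\omega$ pulls back to a logarithmic form on a log resolution of $D$.
\item $\omega$ is a section of $\widetilde\Omega^1_M(\log D)$.
\end{enumerate}
In particular $\widetilde\Omega^1_M(\log D)$ is a lattice.
\end{lemma}

\begin{proof}
Arcs lift to the resolution, so (i) and (ii) are equivalent by Lemma~\ref{lem:nc}. Assume (ii). Then $\omega$ is logarithmic outside codimension $2$, hence everywhere. Its residue is holomorphic on the strict transform of $D$, which is proper over $D$. This gives (iii).

Assume (iii), and let $g$ be the residue. Choose coordinates $(x,y)\in\C^{n-1}\times\C$ in which $f$ is a Weierstrass polynomial in $y$. Let $y_k(x)$ be its roots, and let $R$ be the zero set of its discriminant, viewed as a hypersurface in $M$. The form
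\[
\omega_g=\sum_k g(x,y_k(x))\,\frac{d(y-y_k(x))}{y-y_k(x)}
\]
is single-valued and holomorphic outside $D\cup R$.

Near a general point of $R$, which lies off $D$, write $R=\{x_1=0\}$. After a substitution $x_1=z^e$, the bounded functions $y_k(x)$ and $g(x,y_k(x))$ become single-valued, hence holomorphic. So $\omega_g$ has a holomorphic pullback, and is itself holomorphic there. Along $D\setminus R$ it is logarithmic with residue $g$. Thus $\omega-\omega_g$ is holomorphic outside codimension $2$, hence everywhere.

Along an arc that avoids $R$ for $t\neq0$, the functions $y_k$ and $g(x,y_k)$ again become holomorphic after a substitution $t\mapsto t^e$. So $\omega_g$ and $\omega$ pass this arc, and Lemma~\ref{lem:nc} gives (ii). Finally, (ii) shows that $\widetilde\Omega^1_M(\log D)$ is coherent.
\end{proof}

\begin{theorem}\label{thm:all}
For a lattice $\F$ the following are equivalent.
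\begin{enumerate}[label=(\roman*)]
\item All constructible functions on all open subsets of $M$ are log transverse.
\item All germs of irreducible curves not contained in $D$ are weakly log transverse.
\item $\F\subset\widetilde\Omega^1_M(\log D)$.
\end{enumerate}
If $M$ is projective, they are equivalent to the validity of \eqref{chern} for all $\gamma$ on $M$. In that case it is also enough to test \textup{(ii)} on algebraic curves.
\end{theorem}

\begin{proof}
The equivalence follows from Proposition~\ref{prop:curve} and Lemma~\ref{lem:res}. Let $M$ be projective, and suppose that a section of $\F$ does not pass an arc $\phi$. This depends only on a finite jet of $\phi$. Truncating $\phi$ in \'etale coordinates, we may assume that it lies in an algebraic curve $Z$. Then $Z$ is not weakly log transverse, and \eqref{chern} fails for $\Eu^\vee_Z$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
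Part (i) follows from Proposition~\ref{prop:nonchar} and Theorem~\ref{thm:defect}(i). Part (ii) follows from Theorems~\ref{thm:all} and~\ref{thm:GS}. Part (iii) follows from Theorems~\ref{thm:all}, \ref{thm:cycle} and~\ref{thm:defect}.
\end{proof}

\section{Chern Classes of Complements of Free Divisors}\label{sec:free}

In this section $D$ is free, and $\F=\Omega^1_M(\log D)$ unless stated otherwise. Recall that $D$ is of \emph{linear Jacobian type} if the symmetric and Rees algebras of $\mathcal J_D=(f,\partial_1f,\dots,\partial_nf)$ coincide.

\subsection{Aluffi's identity}

\begin{theorem}\label{thm:free}
Let $W$ be the locus where $D$ is not of linear Jacobian type. If $W=\emptyset$, then \eqref{aluffi} holds. Otherwise put $w=\dim W$. Then
\[
c(TM(-\log D))\cap[M]-c_*(\ind_U)=(-1)^{n-w}\sum_i m_i[W_i]+(\text{terms of dimension}<w),
\]
with all $m_i>0$. Let $N$ be a slice transverse to $W_i$ at a general point $p$. Let $f_k=e^{\ell_k}f$ for $k=0,\dots,w$, where the $\ell_k$ are general linear forms in local coordinates. Then
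\[
m_i=\dim_\C\ \OO_{N,p}^{\,w+1}\Big/\Big\langle\Big(\frac{\delta f_0}{f_0},\dots,\frac{\delta f_w}{f_w}\Big)\Big|_N\ :\ \delta\in\Der_{M,p}(-\log D)\Big\rangle .
\]
\end{theorem}

\begin{proof}
For $Z=M$ we have $Y=M$ and $Q=T^*M(\log D)$. Locally, the $n$ equations $\psi=0$ define the analytic spectrum of $\mathrm{Sym}\,\mathcal J_D$, while $\Lambda^\sharp$ is that of the Rees algebra \cite[proof of Proposition 5.1]{LZ}. Suppose that they agree as sets over an open set. Then the former is a complete intersection which is generically reduced, so it is reduced and the algebras agree. Hence $W=W(M)$, and the first two assertions follow from Theorem~\ref{thm:defect}.

For the last, we use the notation of its proof, with $N=\tau^{-1}(0)$ and $\hat H$ spanned by the vectors $(d\ell_k,-1)$. The module in the statement is the cokernel of the transpose of $\psi|_{\hat H}$, restricted to $N$. The perturbations give a family of $(w+1)\times n$ matrices. Its cokernel has support finite over $\mathbb B$, hence of the maximal codimension $n-w$. By \cite{BR} the cokernel is Cohen-Macaulay, so it is flat over $\mathbb B$. Over a regular value its length is $m_i$, since each transverse zero contributes $1$.
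\end{proof}

Corollary~\ref{cor:main} follows. By \cite[Corollary 5.10]{LZ}, $W(M)$ is empty exactly when $D$ is holonomic and strongly Euler homogeneous. For $n=2$ the length is the colength of the ideal $(\partial_1f_0,\partial_2f_0):f_0$. This is the Milnor number minus the Tjurina number, as in \cite{Li12}.

\begin{example}\label{ex:four}
Let $D=\{xy(x+y)(xz+yt)=0\}\subset\mathbb P^3$. It is normal crossing outside the line $L=\{x=y=0\}$. Along $L$ it has the well-known local model $xy(x+y)(x+yz)$, with logarithmic basis
\[
x\partial_x+y\partial_y,\qquad (x+yz)\partial_z,\qquad x^2\partial_x-y^2\partial_y+z(x+y)\partial_z .
\]
So $D$ is free and strongly Euler homogeneous. Each point of $L$ is a logarithmic stratum, so $W=L$. On a general slice $z=z_0$, the module in Theorem~\ref{thm:free} is the quotient of $\OO_N$ by two functions with linear parts $x+z_0y$ and $z_0(x+y)$. Thus $m_1=1$. With Theorem~\ref{thm:cases}(i) we get
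\[
c(T\mathbb P^3(-\log D))\cap[\mathbb P^3]-c_*(\ind_U)=[L].
\]
\end{example}

\begin{example}\label{ex:sharp}
The following show the limits of Theorem~\ref{thm:main}.
\begin{enumerate}
\item The cone over the divisor of Example~\ref{ex:four} descends to the Hopf manifold $(\C^4\setminus0)/2^{\mathbb Z}\cong S^1\times S^7$. The even homology of this manifold lies in the top and bottom degrees, so \eqref{aluffi} holds by Theorem~\ref{thm:cases}(i). The divisor is not holonomic. So the K\"ahler hypothesis cannot be dropped.
\item Let $D\subset\mathbb P^2$ be the closure of $y^2=x^3$, and let $Z$ be the closure of the curve $(t^3,t^4)$. The logarithmic form $(2x\,dy-3y\,dx)/(y^2-x^3)$ has a double pole on $Z$, so $Z$ is not log transverse (cf.\ \cite[Example 1.3]{LZ}). Let $Z'$ be a general translate of $Z$ under the action of $\C^*$ with weights $(2,3)$. The two curves have the same defects in \eqref{cycle} and in \eqref{chern}, so both formulas hold for $\Eu_Z^\vee-\Eu_{Z'}^\vee$. So effectivity cannot be dropped.
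\item Take a curve with a singularity that is not quasihomogeneous in a compact surface, and multiply the pair by an elliptic curve. Both sides of \eqref{aluffi} have degree zero, but (E) fails. So the Euler characteristic alone does not detect weak log transversality.
\end{enumerate}
\end{example}

\subsection{Double restriction}
Let $V$ be a reduced hypersurface with local equation $g$ and no component in common with $D$. Let $\nu\colon Y\to M$ be a resolution of the blow-up of the ideal generated by $g$ and the $\delta g$ with $\delta\in\Der_M(-\log D)$. Let $\mathcal E$ be the divisor that this ideal defines on $Y$. After expansion in Segre classes, the double restriction formula of \cite[Theorem 1.8]{LZ} is the identity
\begin{equation}\label{double}
c_*(\ind_{M\setminus(D\cup V)})=c(TM(-\log D))\cap\nu_*\big((1+\nu^*V-\mathcal E)^{-1}\cap[Y]\big).
\end{equation}

\begin{corollary}
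Formula \eqref{double} holds if $M$ is log transverse for the lattice $\Omega^1_M(\log D)+\OO_M\,dg/g$ along $D\cup V$. If $M$ is compact K\"ahler, it holds only then. In particular it holds whenever $D\cup V$ is holonomic and strongly Euler homogeneous.
\end{corollary}

\begin{proof}
The pairs $(\eta,s)$ with $\eta+s\,dg/g\in\Omega^1_M(\log D)$ form an extension of $\OO_M$ by $\Omega^1_M(\log D)$, and this extension surjects onto the lattice. Its section $(0,g)$ has coordinates $(dg,g)$. On $Y$ it therefore generates a subbundle $\OO_Y(\mathcal E-\nu^*V)$ after saturation, and the quotient is $Q$. So the right side of \eqref{double} is $c^{\log}(\ind_M)$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:nonchar}.
\end{proof}

\subsection{Normal crossings}
We end with \cite[Conjecture 5.17]{LZ}, read locally on $M$. By Theorem~\ref{thm:all}, the global reading is equivalent when $M$ is projective. In the algebraic case the result can also be deduced from Lemma~\ref{lem:res} and Bergner's theorem on log canonical pairs \cite{Be}. We give a direct argument.

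\begin{corollary}
If all germs of irreducible curves not contained in the free divisor $D$ are weakly log transverse, then $D$ is normal crossing.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:all}, all logarithmic forms satisfy the conditions of Lemma~\ref{lem:res}. We work at $0\in D$. Splitting off a trivial factor \cite[(3.6)]{Sa}, we may assume that all logarithmic fields vanish at $0$, and that $n\ge2$. Let $\delta_i$ and $\omega_i$ be dual bases.

Take a log resolution that dominates the blow-up of $0$. The strict transform of the exceptional $\mathbb P^{n-1}$ is compact, so the residues of the $\omega_i$ along it are constants $c_i$. For general $v\in\C^n$ this gives $tv=\sum a_i(t)\delta_i(tv)$, with $a_i$ holomorphic and $a_i(0)=c_i$. Hence the linear part of $\sum c_i\delta_i$ is the identity. By Poincar\'e's linearisation theorem, it is the Euler field in suitable coordinates.

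So we may take $f$ homogeneous, and $\delta_i$ with homogeneous coefficients of degree $e_i\ge1$. The residue of $\omega_i$ is bounded near $0$ and homogeneous of degree $1-e_i$. It is therefore zero if $e_i>1$, and constant on each component of $D$ if $e_i=1$. A holomorphic $1$-form of weight at most $0$ vanishes. Hence every $e_i$ is $1$, and each $\omega_i$ is a constant linear combination of the logarithmic differentials of the irreducible factors of $f$. Thus $f$ has at least $n$ factors, while $\deg f=\sum e_i=n$ by Saito's criterion. The factors are linear, and they are independent because the $\omega_i$ are.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al99} P. Aluffi, \emph{Differential forms with logarithmic poles and Chern-Schwartz-MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 619--624.

\bibitem{Al04} P. Aluffi, \emph{Shadows of blow-up algebras}, Tohoku Math. J. \textbf{56} (2004), 593--619.

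\bibitem{Al12} P. Aluffi, \emph{Chern classes of free hypersurface arrangements}, J. Singul. \textbf{5} (2012); arXiv:1201.5396.

\bibitem{Be} H. Bergner, \emph{On the Lipman-Zariski conjecture for logarithmic vector fields on log canonical pairs}, arXiv:1712.04052.

\bibitem{BR} D. Buchsbaum and D. Rim, \emph{A generalized Koszul complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc. \textbf{111} (1964), 197--224.

\bibitem{dBP} M. de Borbon and D. Panov, \emph{Polyhedral K\"ahler metrics on $\mathbb{CP}^n$}, arXiv:2510.17447.

\bibitem{DS} G. Denham and M. Schulze, \emph{Complexes, duality and Chern classes of logarithmic forms along hyperplane arrangements}, Adv. Stud. Pure Math. \textbf{62} (2012); arXiv:1004.4237.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gi} V. Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986), 327--402.

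\bibitem{GS} M. Granger and M. Schulze, \emph{Normal crossing properties of complex hypersurfaces via logarithmic residues}, Compos. Math. \textbf{150} (2014), 1607--1622.

\bibitem{Li12} X. Liao, \emph{Chern classes of logarithmic vector fields}, J. Singul. \textbf{5} (2012); arXiv:1201.6110.

\bibitem{Li18} X. Liao, \emph{Chern classes of logarithmic derivations for free divisors with Jacobian ideal of linear type}, J. Math. Soc. Japan \textbf{70} (2018); arXiv:1210.6079.

\bibitem{LZ} X. Liao and X. Zhang, \emph{Logarithmic versions of Ginzburg's sharp operation for free divisors}, arXiv:2505.24236.

\bibitem{LZ2} X. Liao and X. Zhang, \emph{A syzygy rank characterization of strongly Euler homogeneity for projective hypersurfaces}, arXiv:2510.04482.

\bibitem{MRWW} L. Maxim, J. Rodriguez, B. Wang and L. Wu, \emph{Logarithmic cotangent bundles, Chern-Mather classes, and the Huh-Sturmfels involution conjecture}, Comm. Pure Appl. Math. \textbf{77} (2024), 1486--1508.

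\bibitem{Ro} H. Rossi, \emph{Picard variety of an isolated singular point}, Rice Univ. Studies \textbf{54} (1968), 63--73.

\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{Sc} M.-H. Schwartz, \emph{Classes et caract\`eres de Chern-Mather des espaces lin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 399--402.

\bibitem{WZ} L. Wu and P. Zhou, \emph{Log $\mathscr D$-modules and index theorems}, Forum Math. Sigma \textbf{9} (2021), e3.

\end{thebibliography}

\end{document}
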